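\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{theon}{Theorem}
\renewcommand{\thetheon}{\Alph{theon}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathrm H}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Xb}{\overline X}
\newcommand{\Bh}{\widehat B}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute et}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of boundedness for the $p$-primary transcendental Brauer group of a K3 surface}
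\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Over a finitely generated field of characteristic $p$, the $p$-primary transcendental Brauer group of a K3 surface is finite if the height is finite, and is killed by $p$ otherwise. We deduce this theorem of Lazda and Skorobogatov from the $\ell$-adic Tate conjecture by computing the order of a pole of an $L$-function. An elementary compactness argument replaces the full faithfulness theorems of de~Jong and Kedlaya that underlie the earlier proofs.
\end{abstract}

\section*{Introduction}

Let $X$ be a K3 surface over a finitely generated field $k$, and let $\Xb$ be its base change to an algebraic closure $\bar k$. The image $\Br(\Xb)^k$ of $\Br(X)$ in $\Br(\Xb)$ is called the transcendental Brauer group. In characteristic zero it is finite \cite{SZ08}. In characteristic $p$ its prime-to-$p$ part is finite \cite{SZ15,Ito18}. Following work of D'Addezio on abelian varieties \cite{DA24}, Lazda and Skorobogatov \cite{LS24} settled the remaining part, and the purpose of this note is to give a simpler proof of their result.

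\begin{theon}\label{main}
Let $X$ be a K3 surface over a finitely generated field $k$ of characteristic $p>0$, and let $\rho$ be the rank of $\Pic(\Xb)$.
\begin{enumerate}
\item[\rm(1)] When the height $h$ of $X$ is finite, the group $\Br(\Xb)^k\{p\}$ is finite and can be generated by $22-2h-\rho$ elements.
\item[\rm(2)] When $X$ is supersingular, $\Br(\Xb)$ is isomorphic to the additive group of $\bar k$, and so is killed by $p$.
\end{enumerate}
In both cases $\Br(\Xb)^k\{p\}$ has finite exponent.
\end{theon}

Part (2) is a standard consequence of the Tate conjecture, in essence due to Artin \cite{Art74}. We know of two proofs of (1). The one in \cite{LS24} goes back into the proof of the Tate conjecture. It establishes crystalline compatibilities for the Kuga--Satake construction, with separate arguments for $p=2$, and then applies de~Jong's theorem on $p$-divisible groups of abelian varieties \cite{dJ98}. The proof of Li and Qin \cite{LQ24} covers all smooth projective varieties that satisfy the Tate conjecture for divisors. It identifies flat with crystalline classes by means of syntomic sheaves and a reduction to curves. It then passes to overconvergent $F$-isocrystals, using Kedlaya's full faithfulness theorem \cite{Ked04}, and ends with P\'al's equivalence between the $p$-adic and $\ell$-adic Tate conjectures \cite{Pal22}.

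Like Li--Qin and P\'al, we compare $p$ with $\ell$ through an overconvergent $F$-isocrystal $M$. We observe that none of the identifications just mentioned is needed, since it suffices to prove the inequalities
\begin{equation}\label{chain}
\rho+\rk T_p(\Br(\Xb)^k)\ \le\ \dim\Inv(M)\ \le\ \tau(M)\ \le\ \nu(M)\ =\ \rho .
\end{equation}
Here $\Inv(M)$ is the space of horizontal Frobenius-fixed vectors at the generic point, $\tau(M)$ is the number of trivial \emph{composition factors} of $M$, and $\nu(M)$ is the order of a pole of its $L$-function. Because only composition factors are counted, the second inequality reduces to a statement about simple isocrystals. That statement follows from a short computation with power series, Lemma~\ref{compact}, which is the new ingredient. The argument is the same for all $p$.

The deep results that we quote are the $\ell$-adic Tate conjecture for $X$ and the Weil~II bound on weights, in \'etale and in rigid cohomology. Both are also used in \cite{LQ24}, and the first cannot be avoided, by \cite[Theorem~1.1]{LQ24}. We quote no result of \cite{LS24}, \cite{LQ24} or \cite{Pal22} in the proof. The reductions in \S\ref{s1}, and the use of $\mathrm d\log$ in \S\ref{s2}, follow \cite{LS24}. Comparing cohomology theories through poles of $L$-functions is a familiar method, see for example \cite{DA20,Pal22}.

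\subsection*{Notation and conventions}
\begin{itemize}
\item Throughout, $k$, $X$ and $\rho$ are as in Theorem~\ref{main}. We write $d$ for the transcendence degree of $k$ over $\F_p$, $k^{\mathrm s}$ for its separable closure, $\Gamma=\mathrm{Gal}(k^{\mathrm s}/k)$, and $W=W(\bar k)$.
\item We fix an odd prime $\ell\ne p$ and put $V=\HH^2_\et(\Xb,\Q_\ell(1))$.
\item We put $\HH^i(\Xb,\Z_p(1))=\varprojlim\HH^i_\fppf(\Xb,\mu_{p^n})$. For an abelian group $G$, the $p$-primary torsion subgroup is $G\{p\}$, and $T_p(G)=\varprojlim G[p^n]$.
\end{itemize}

\section{The geometric Brauer group}\label{s1}

The Tate conjecture for $X$ is the equality $V^\Gamma=\Pic(X)\otimes\Q_\ell$. It is proved in \cite{MP15} for odd $p$, and in \cite[Appendix~A]{KMP16} and \cite{IIK21} for $p=2$. A finite extension of $k$ can only enlarge $\Br(\Xb)^k$, so we may make such extensions freely. We assume from now on that
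\[
X(k)\ne\emptyset\qquad\text{and}\qquad\Pic(X)=\Pic(\Xb).
\]
Taking the orthogonal complement of the divisor classes gives
\begin{equation}\label{tate}
V\cong\Q_\ell^{\,\rho}\oplus T,\qquad T\cong T^\vee,\qquad T^\Gamma=0 .
\end{equation}

We need two facts from \cite[II, \S5 and \S7.2]{Ill79}. First, $\HH^2(\Xb,\Z_p(1))$ is a finitely generated $\Z_p$-module, and $\mathrm d\log$ induces an isomorphism
\begin{equation}\label{illusie}
c\colon\HH^2(\Xb,\Z_p(1))\otimes\Q\xrightarrow{\ \sim\ }(\HH^2_\cris(\Xb/W)\otimes\Q)^{F=p}.
\end{equation}
The dimension $b$ of these spaces is $22-2h$ if $h$ is finite, and $22$ otherwise. Secondly, $\HH^3(\Xb,\Z_p(1))$ is zero if $h$ is finite, and is isomorphic to $\bar k$ otherwise.

\begin{prop}\label{geom}
If $h$ is finite, then $\Br(\Xb)\{p\}\cong(\Q_p/\Z_p)^{22-2h-\rho}$. Otherwise $\Br(\Xb)\cong\bar k$.
\end{prop}

\begin{proof}
The inverse and direct limits of the Kummer sequences give the usual exact sequences
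\begin{gather}
0\to\Pic(\Xb)\otimes\Z_p\to\HH^2(\Xb,\Z_p(1))\to T_p(\Br(\Xb))\to0,\label{kummer}\\
0\to(\Q_p/\Z_p)^{b-\rho}\to\Br(\Xb)\{p\}\to\HH^3(\Xb,\Z_p(1))\{p\}\to0.\notag
\end{gather}
In the same way $\Br(\Xb)\{l\}\cong(\Q_l/\Z_l)^{22-\rho}$ for every prime $l\neq p$. It remains to recall why $\rho=22$ when $X$ is supersingular.

Extend $k$ so that $\Gamma$ acts trivially on $\HH^2_\et(\Xb,\mu_\ell)$, and spread $X$ out over a smooth $\F_p$-variety. The closed fibres are supersingular, so their Frobenius eigenvalues on $V$ have absolute value $1$ at every place. These eigenvalues are therefore roots of unity. They are congruent to $1$ modulo $\ell$, hence equal to $1$. By Chebotarev's theorem, $\Gamma$ acts on $T$ by unipotent operators. As $T^\Gamma=0$, Kolchin's theorem gives $T=0$.
\end{proof}

This proves (2). A subgroup of $(\Q_p/\Z_p)^n$ with zero Tate module is finite and has $n$ generators. So (1) will follow once we show that $T_p(\Br(\Xb)^k)=0$.

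Let $D\subset\HH^2(\Xb,\Z_p(1))$ be the inverse image of $T_p(\Br(\Xb)^k)$ in \eqref{kummer}. Then
\begin{equation}\label{rank}
\rk D=\rho+\rk T_p(\Br(\Xb)^k).
\end{equation}

\begin{lem}\label{descend}
If $v=(v_n)\in D$, then each $v_n$ comes from $\HH^2_\fppf(X,\mu_{p^n})$.
\end{lem}

\begin{proof}
We have $\Br(X_{k^{\mathrm s}})\subset\Br(\Xb)$ by \cite[Theorem~5.2.5\,(ii)]{CTS21}, and $\HH^1(\Gamma,\Z^\rho)=0$. By the Hochschild--Serre spectral sequence, the kernel of $\Br(X)\to\Br(\Xb)$ is $\Br(k)$, and a rational point splits it off. Hence $\Br(X)[p^n]$ maps onto $\Br(\Xb)^k[p^n]$. Now compare the Kummer sequences of $X$ and $\Xb$, using $\Pic(X)=\Pic(\Xb)$.
\end{proof}

\section{Crystalline cohomology}\label{s2}

Put $t=(t_1,\dots,t_d)$. For $r\ge1$, let $B_r$ be the Banach algebra of series $a=\sum a_\mu t^\mu\in\Q_p[[t]]$ with $|a_\mu|r^{|\mu|}\to0$, with norm $\|a\|_r=\max|a_\mu|r^{|\mu|}$. We use the three rings
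\[
B=\bigcup_{r>1}B_r\quad\subset\quad\Bh=B_1\quad\subset\quad K,
\]
where $K$ is the completion of $\Q_p(t)$ for $\|\cdot\|_1$. The valuation ring $\OO_K$ has residue field $\F_p(t)$. All these rings carry the Frobenius lift $\sigma\colon t_i\mapsto t_i^p$.

An \emph{$F$-isocrystal over $B$} is a finite projective $B$-module $M$ with an integrable connection $\nabla$ and a $\sigma$-linear map $F$ whose linearisation $\sigma^*M\to M$ is a horizontal isomorphism. These objects are the overconvergent $F$-isocrystals on $\A^d_{\F_p}$, see \cite[\S2]{Ked06}. They form an abelian category with duals, in which every object has finite length. Any submodule stable under $\nabla$ and $F$ is a subobject, because $B$ is noetherian and finite $B$-modules with connection are projective. We put
\[
\Inv(M)=(M\otimes_BK)^{\nabla=0,\,F=1}.
\]
At a closed point $u$, the map $F_u=F^{\deg u}$ acts linearly on the fibre of $M$. We set $L(M,z)=\prod_u\det(1-z^{\deg u}F_u)^{-1}$. We call $M$ \emph{pure of weight $0$} if the eigenvalues of all the $F_u$ are algebraic numbers whose complex absolute values all equal $1$. The same terms apply to lisse $\Q_\ell$-sheaves, with $F_u$ the geometric Frobenius.

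\begin{prop}\label{model}
Assume that $h$ is finite. After a finite extension of $k$, the representation $V$ extends to a lisse sheaf on a smooth $\F_p$-variety $U$ with function field $k$, and there is an $F$-isocrystal $M$ over $B$ such that:
\begin{enumerate}
\item[\rm(i)] the Newton polygon of $M$ is the same at all points of $\A^d_{\F_p}$;
\item[\rm(ii)] $M$ and $V$ are pure of weight $0$, and $L(M,z)=L(V,z)\in\Q[[z]]$;
\item[\rm(iii)] $\rk D\le\dim_{\Q_p}\Inv(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first lift $X$. The moduli stack of primitively polarised K3 surfaces of a given degree is a Deligne--Mumford stack of finite type over $\Z$ \cite{Riz06}, and it is smooth at points of finite height (\cite[Proposition~2.2]{Ogu79}, see also \cite[Appendix~A]{KMP16}). After extending $k$, therefore, $X$ is the fibre at a $k$-point of a projective family of K3 surfaces over a smooth $\Z_p$-scheme $S$. Replacing $S$ by $S\times\A^n$, and taking generators of $k$ as the extra coordinates, we may assume that the image $s$ of this point has residue field $k$. Choose a regular system of parameters $p,f_1,\dots,f_j$ at $s$. Near $s$, the equations $f_1=\dots=f_j=0$ define a smooth affine $\Z_p$-scheme $\Spec A$ whose special fibre $U$ is integral with function field $k$. Let $\X\to\Spec A$ be the restriction of the family.

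Shrinking $\Spec A$, we may assume that the height is constant on $U$, that $H=\HH^2_\dR(\X/A)$ is free, and that $U$ is \'etale over $\A^d_{\F_p}$. As for any family of K3 surfaces, the formation of $H$ commutes with base change. Adding suitable $p$-th powers to the coordinates, as in Noether normalisation, makes $U\to\A^d_{\F_p}$ finite and \'etale \cite[\S5]{Ach17}. Lift these coordinates to $A$. The weak completion $A^\dagger$ of \cite{MW68} is then finite \'etale over $\Z_p[t]^\dagger=B\cap\OO_K$, and $\sigma$ extends to it. The ring $C=A^\dagger\otimes_{\Z_p[t]^\dagger}\OO_K$ is a Cohen ring of $k$, and $\sigma$ determines a Frobenius-equivariant embedding $C\subset W$.

By Berthelot's theorem on liftable smooth projective families (\cite[Th\'eor\`eme~5]{Ber86}, \cite[\S4.1]{Tsu03}), the module $H\otimes_AA^\dagger[1/p]$ with its Gauss--Manin connection is an overconvergent $F$-isocrystal on $U$. After $p$-adic completion its Frobenius is that of relative crystalline cohomology, see \cite[\S3]{Laz16}. Divide this Frobenius by $p$, and let $M$ be the resulting object viewed as a $B$-module. In other words, $M$ is its direct image under $U\to\A^d_{\F_p}$.

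Constancy of the height gives (i). On a closed fibre of $\X$, Frobenius has the same characteristic polynomial on the crystalline and the $\ell$-adic $\HH^2$, and this polynomial has rational coefficients \cite{KM74}. Finite \'etale direct image preserves purity and $L$-functions, so (ii) follows from the Weil conjectures.

For (iii), note that $M\otimes_BK=H\otimes_AC[1/p]$, and that
\[
H\otimes_AC\ \subset\ H\otimes_AW=\HH^2_\cris(\Xb/W).
\]
By \eqref{illusie}, it suffices to show that $c(v)$ is a horizontal element of $H\otimes_AC$ for every $v\in D$. Since $C$ is complete and $C/p^n\subset W/p^n$, we may check this modulo each $p^n$. For every smooth scheme $Y$ over a perfect field $\kappa$ there is a map
\[
c_n\colon\HH^2_\fppf(Y,\mu_{p^n})=\HH^1_\et(Y,\OO_Y^\times/p^n)\xrightarrow{\mathrm d\log}\HH^2_\et(Y,W_n\Omega_Y^\bullet)=\HH^2_\cris(Y/W_n(\kappa)),
\]
functorial in $(Y,\kappa)$ \cite[I.3.23, II.1.4]{Ill79}, and $c(v)\equiv c_n(v_n)$ modulo $p^n$. By Lemma~\ref{descend}, $v_n$ comes from $Y=\X\otimes_AA'/p$, where $A'=A[1/g]$ for some $g\notin pA$ that may depend on $n$. This $Y$ is smooth over $\F_p$. Hence $c_n(v_n)$ lies in the image of the composite
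\[
\HH^2_\cris(Y/(\Z/p^n))=\HH^2_\dR\bigl(\X_{A'/p^n}/(\Z/p^n)\bigr)\longrightarrow H\otimes_AA'/p^n\longrightarrow H\otimes_AC/p^n .
\]
Classes coming from absolute de~Rham cohomology are horizontal for the Gauss--Manin connection, so this proves (iii).
\end{proof}

\section{The compactness argument}\label{s3}

This section makes no reference to $X$. Let $\tau(M)$ be the number of composition factors of $M$ that are isomorphic to the trivial object $(B,\mathrm d,\sigma)$.

\begin{theo}\label{key}
If $M$ is an $F$-isocrystal over $B$ with constant Newton polygon, then $\dim_{\Q_p}\Inv(M)\le\tau(M)$.
\end{theo}

We pass first from $K$ to $\Bh$, and then from $\Bh$ to $B$. In both steps we use the following identity: if $Fx=x$, then $(F\lambda)(x)=\sigma(\lambda(x))$ for every linear form $\lambda$.

\begin{lem}\label{spread}
If $M$ has constant Newton polygon, then every $x\in M\otimes_BK$ with $Fx=x$ lies in $M\otimes_B\Bh$.
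\end{lem}

\begin{proof}
Let $R=\Bh\cap\OO_K=\Z_p\langle t\rangle$. We claim that every finitely generated $\sigma$-stable $R$-submodule $J$ of $K$ lies in $\Bh$. Scaling, we may assume that $J\subset\OO_K$. The image of $J$ in $\F_p(t)$ has a common denominator and is stable under $p$-th powers, so it lies in $\F_p[t]$. Thus $J\subset R+pJ'$, where $J'=\OO_K\cap p^{-1}(J+R)$ is again finitely generated and $\sigma$-stable. By induction $J\subset R+p^n\OO_K$ for all $n$, so $J\subset R$.

By Katz's slope filtration theorem (\cite{Kat79}, \cite[Corollary~4.2]{Ked22}), $M\otimes_B\Bh$ has an $F$-stable submodule $P$ with slopes $\le0$, such that the quotient is projective with slopes $>0$. Then $x\in P\otimes_{\Bh}K$. Let $\lambda\in P^\vee$. Since $P^\vee$ has slopes $\ge0$, the Dieudonn\'e--Manin theorem shows that the sequence $F^m\lambda$ is bounded in $P^\vee\otimes_{\Bh}K$. As $P^\vee$ is projective and $\Bh\subset K$ is an isometry, the sequence lies in a finitely generated $R$-submodule of $P^\vee$. The elements $\sigma^m(\lambda(x))=(F^m\lambda)(x)$ therefore generate a finitely generated $R$-module, and the claim gives $\lambda(x)\in\Bh$. This holds for all $\lambda$, so $x\in P$.
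\end{proof}

The next lemma plays the role of a step in the proofs of full faithfulness, see \cite[\S8]{dJ98} and \cite{Ked04}. Our proof is different from theirs. It rests on Dwork's observation \cite{Dwo60} that his operator $\psi$ improves radii of convergence.

\begin{lem}\label{compact}
Let $M$ be an $F$-isocrystal over $B$, and let $x\in M\otimes_B\Bh$ be a non-zero vector with $Fx=x$. Then there is a non-zero $\lambda\in M^\vee$ such that $\lambda(x)\in\Q_p$.
\end{lem}

\begin{proof}
For $m\ge1$ and $i\in\{0,\dots,p^m-1\}^d$ put
\[
\psi_{m,i}\Bigl(\sum a_\mu t^\mu\Bigr)=\sum a_{p^m\mu+i}\,t^\mu .
\]
We apply these operators entrywise to vectors and matrices, which carry the maximum norm. Directly from the definition,
\begin{gather*}
\psi_{m,i}(a\,\sigma^m(a'))=\psi_{m,i}(a)\,a',\qquad \psi_{m+1,\,i+p^mj}=\psi_{1,j}\circ\psi_{m,i},\\
\|a\|_1=\max_i\|\psi_{m,i}(a)\|_1,\qquad \|\psi_{1,j}(a)\|_{r^p}\le\|a\|_r .
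\end{gather*}

Write $M=EB^n$ for an idempotent matrix $E$, and define the matrix $G$ by $F(Ey)=G\sigma(y)$ for $y\in B^n$. Then $G=G\sigma(E)$ and $x=G\sigma(x)$. Fix $r>1$ such that $E$ and $G$ have entries in $B_r$, and put
\[
G_{m,i}=\psi_{m,i}\bigl(G\,\sigma(G)\cdots\sigma^{m-1}(G)\bigr),\qquad \gamma_m=\max_i\|G_{m,i}\|_r .
\]
The formulas above give
\begin{equation}\label{three}
G_{m,i}\,x=\psi_{m,i}(x),\qquad G_{m,i}\,E=G_{m,i},\qquad G_{m+1,\,i+p^mj}=\psi_{1,j}(G_{m,i}\,G).
\end{equation}
By the first identity, $\|x\|_1=\max_i\|G_{m,i}\,x\|_1\le\gamma_m\|x\|_1$, so $\gamma_m\ge1$ for all $m$. Consequently $\gamma_m\le2\gamma_{m+1}$ for infinitely many $m$.

For each such $m$, choose $i$ with $\|G_{m+1,i}\|_r=\gamma_{m+1}$, and choose $e\ge0$ with $1\le p^{-e}\gamma_{m+1}<p$. Put $Q_m=p^eG_{m+1,i}$. Using the third identity in \eqref{three}, we get
\[
\|Q_m\|_r\ge1,\qquad \|Q_m\|_{r^p}\le p^{-e}\gamma_m\|G\|_r\le2p\,\|G\|_r .
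\]
Bounded subsets of $B_{r^p}$ are relatively compact in $B_r$, because $r^p>r$ and $\Q_p$ is locally compact. So a subsequence of the $Q_m$ converges to a matrix $Q\neq0$ with entries in $B_r$.

The non-constant coefficients of $Q_mx=p^e\psi_{m+1,i}(x)$ have the form $p^ex_\mu$ with $|\mu|\ge p^{m+1}$. Since $x\in\Bh^n$ and $e\ge0$, they tend to $0$ uniformly as $m\to\infty$. Hence $Qx\in\Q_p^n$. Finally $QE=Q$, so any non-zero row of $Q$ restricts to a non-zero linear form $\lambda$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Lemma~\ref{spread}, $\Inv(M)=I(M)$, where $I(N)=(N\otimes_B\Bh)^{\nabla=0,\,F=1}$. The functor $I$ is left exact and $I(B)=\Q_p$. It is therefore enough to show that a simple object $N$ with $I(N)\ne0$ is trivial.

Let $0\ne x\in I(N)$. The submodule $\{\lambda\in N^\vee:\lambda(x)\in B\}$ is stable under $\nabla$ and $F$, and it is non-zero by Lemma~\ref{compact}. Since $N^\vee$ is simple, this submodule is all of $N^\vee$. Thus $x\in N$, and $N=Bx$ is trivial.
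\end{proof}

\section{Completion of the proof}

Let $N$ be an $F$-isocrystal over $B$, or a lisse $\Q_\ell$-sheaf on a smooth $\F_p$-variety of dimension $d$, and suppose that $N$ is pure of weight $0$. Write $\HH^i_c(N)$ for its rigid, respectively geometric \'etale, cohomology with compact supports. These spaces are finite-dimensional, and the trace formula reads
\[
L(N,z)=\prod_{i=0}^{2d}\det\bigl(1-zF\mid\HH^i_c(N)\bigr)^{(-1)^{i+1}} .
\]
Under any complex embedding, the eigenvalues of $F$ on $\HH^i_c(N)$ have absolute value at most $p^{i/2}$. For sheaves these are theorems of Grothendieck and Deligne \cite[Th\'eor\`eme~3.3.1]{Del80}. For $F$-isocrystals see \cite[Th\'eor\`eme~6.3]{ELS93} and \cite[\S2.1 and Theorem~5.3.2]{Ked06}.

Put $\nu(N)=-\operatorname{ord}_{z=p^{-d}}L(N,z)$. This is additive in short exact sequences. By the weight bound, only $i=2d$ contributes, so $\nu(N)$ is the multiplicity of $p^d$ as an eigenvalue on $\HH^{2d}_c(N)$. In particular $\nu(N)\ge0$.

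\begin{proof}[Proof of Theorem \ref{main}]
By \S\ref{s1}, it remains to show that $T_p(\Br(\Xb)^k)=0$ when $h$ is finite. Extend $k$ and take $U$ and $M$ as in Proposition~\ref{model}.

Every composition factor $N$ of $M$ is pure of weight $0$, so $\nu(N)\ge0$. The trivial object has $L$-function $(1-p^dz)^{-1}$, so $\nu(B)=1$. Therefore $\tau(M)\le\nu(M)$.

The series $L(M,z)=L(V,z)$ lies in $\Q(z)$, so $\nu(M)=\nu(V)$. By Poincar\'e duality, for a summand $N$ of $V$ the number $\nu(N)$ is the multiplicity of $1$ as an eigenvalue of Frobenius on $\HH^0(U_{\overline\F_p},N^\vee)$. For $N=\Q_\ell$ this multiplicity is $1$, since Frobenius permutes the components of $U_{\overline\F_p}$ cyclically. For $N=T$ it is $0$, since an eigenvector would be a non-zero element of $(T^\vee)^\Gamma\cong T^\Gamma$. Thus \eqref{tate} gives $\nu(V)=\rho$.

Together with \eqref{rank}, Proposition~\ref{model}\,(iii) and Theorem~\ref{key}, this proves \eqref{chain}. Hence the free $\Z_p$-module $T_p(\Br(\Xb)^k)$ has rank $0$.
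\end{proof}

\end{document}
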